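# Cyclotron oscillations of the tunneling density of states in a non-quantizing magnetic field to all orders in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the oscillating part of the tunneling density of states of a two-dimensional Fermi liquid with smooth disorder in a non-quantizing magnetic field, for arbitrary Landau parameters. For the Coulomb interaction, the known Hartree result is the first term of a series whose parameter is large whenever the cyclotron peaks are well resolved. We sum this series. The $n$-th peak acquires a width proportional to $(n^2\omega_c^2/\tau_{\rm tr})^{1/3}$ instead of $n^2/\tau_{\rm tr}$, a parametrically smaller height, and an asymmetric shape, which we find in closed form. At high bias the oscillation becomes independent of the interaction.

---

Tunneling into a two-dimensional electron gas in a strong magnetic field reveals both the Landau levels and a many-body suppression of the density of states (DOS) at the Fermi energy [1]. Disorder erases the levels when $\omega_c\tau_s\ll1$, where $\omega_c$ is the cyclotron frequency and $\tau_s$ is the quantum lifetime. The interaction anomaly [2] remains. In a smooth random potential the transport time $\tau_{\rm tr}$ greatly exceeds $\tau_s$, so such a field can still be classically strong, $\beta\equiv\omega_c\tau_{\rm tr}\gg1$.

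Rudin, Aleiner, and Glazman (RAG) [3] predicted that in this regime the interaction produces DOS peaks at energies $\epsilon=n\hbar\omega_c$ from the Fermi level. They obtained them from the Hartree term, taken to first order in the statically screened potential. Their peaks are symmetric, with width $\sim\hbar n^2/\tau_{\rm tr}$ and relative height $\sim\hbar\omega_c\beta/n\epsilon_F$. They estimated the exchange term to be smaller by the factor $\alpha_n=(n^2/\beta)^{1/3}$. Later work treated Fermi-liquid effects in ballistic transport at zero field [4,5] and in the magnetoresistance [6]. It also found a field dependence of the DOS on the much larger scale $(\hbar\omega_c)^{2/3}\epsilon_F^{1/3}$ [7]. To our knowledge, the theory of the cyclotron peaks has not been taken beyond Ref. [3].

Here we show that the first-order treatment fails for resolved peaks, and we find the oscillations to all orders in the interaction. Let $F^j_m=F^j_{-m}$ be the Landau parameters in the singlet ($j=\rho$) and triplet ($j=\sigma$) channels, with multiplicities $N_\rho=1$ and $N_\sigma=3$. The scattering amplitudes are

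$$\gamma^j_m=\frac{F^j_m}{1+F^j_m},\qquad \gamma_j(\theta)=\sum_m\gamma^j_me^{im\theta},$$

with $\gamma_0^\rho=1$ for the Coulomb interaction. In terms of $w=|\epsilon|/\hbar\omega_c$, the oscillating part of the DOS is

$$\frac{\delta\nu_{\rm osc}}{\nu}=-\frac{\hbar\omega_c}{4\pi\epsilon_Fw}\sum_jN_j\,{\rm Im}\int_0^\infty y\,dy\;W_j ,\tag{1}$$

where

$$W_j=\ln\frac{A_j+\sqrt{A_j^2-4r_j^2\zeta}}{2(1-\zeta)},\qquad A_j=1-(t_j^2-r_j^2)\zeta,\qquad \zeta=e^{2\pi iw-\pi(3w^2+y^2)/\beta}.\tag{2}$$

The branch of $W_j$ is the one that is analytic in $|\zeta|<1$ and vanishes at $\zeta=0$. The quantities $t_j$ and $r_j$ are transmission and reflection amplitudes for a problem that contains neither field nor disorder:

$$u_{m+1}+u_{m-1}=2\cos\phi_0\,(1-\gamma^j_m)\,u_m,\qquad\tan\phi_0=y/w.\tag{3}$$

They are defined by $u_m=e^{-im\phi_0}+r_je^{im\phi_0}$ at $m\to-\infty$ and $u_m=t_je^{-im\phi_0}$ at $m\to+\infty$. Both $\omega_c$ and $\nu=m^*/\pi\hbar^2$ contain the quasiparticle mass, and $\epsilon_F=p_Fv_F/2$.

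Equation (1) covers resolved and overlapping peaks. It holds for $1/2\le w\le C\sqrt\beta$ with any fixed $C$. Its error, relative to the height of the oscillation, is of order $\beta^{-1/3}$ up to logarithms.

For a resolved peak, $\alpha_n\ll1$, only the forward and backward amplitudes matter:

$$\frac{\delta\nu_{\rm osc}}{\nu}=\frac{\beta\,\Gamma_n}{2\pi n\epsilon_F}\sum_jN_j\int_0^\pi\frac{d\chi}{\pi}\,\Phi\!\left(\frac{|\epsilon|-n\hbar\omega_c}{\Gamma_n},\;\gamma_j(0)+\gamma_j(\pi)\cos\chi\right),\tag{4}$$

$$\Gamma_n=\hbar\left(\frac{n^2\omega_c^2}{2\pi^2\tau_{\rm tr}}\right)^{1/3},\qquad\Phi(s,c)=\frac s2\ln|s|-\frac12\,{\rm Im}\sum_{l=1}^3z_l^2\ln(-z_l).\tag{5}$$

Here $z_l$ are the roots of $z^3-isz+ic=0$, and the logarithms take their principal values. Compared with the RAG peak, this one is lower by a factor $\sim\alpha_n$ and wider by a factor $\sim\alpha_n^{-2}$.

In the opposite limit, $w^2\gg\beta$, Eq. (1) gives for a generic interaction

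$$\frac{\delta\nu_{\rm osc}}{\nu}=-\frac{\hbar\omega_c\beta}{2\pi^2\epsilon_Fw}\,e^{-3\pi w^2/\beta}\sin2\pi w .\tag{6}$$

No Landau parameter enters Eq. (6), and its phase differs by a quarter of a period from that of the first-order theory.

The scale $\Gamma_n$ has a simple origin. Consider an electron–hole pair with wave vector $q=x/R_c$, where $R_c=v_F/\omega_c$. It has modes at the frequencies $n\omega_c$, damped at the rate $(n^2+x^2/2)/\tau_{\rm tr}$ [3]. For $x\gtrsim n$, an interaction of strength $\gamma$ shifts a mode by $\sim\gamma n\omega_c/x$. This shift is the classical counterpart of the magnetoexciton energy [8].

Perturbation theory is an expansion in the ratio of the shift to the damping. Its first term comes from $x\sim n$, where the ratio is $\gamma\beta/n^2$. The screened Coulomb potential has $\nu V_{\rm scr}(0)=1$ at any density, so this parameter is large just when the peaks are resolved. The contribution of a mode saturates once its shift exceeds its width. The peak is therefore built from all modes up to $x\sim(n\beta)^{1/3}$, where the shift and the width are both of order $\Gamma_n/\hbar$.

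We now derive these results, setting $\hbar=1$ and $\epsilon>0$. We use the standard theory of a disordered Fermi liquid [2,4,5], at leading order in the inverse conductance $\omega_c\beta/\epsilon_F\ll1$. Temperature and Zeeman splitting are taken to be small compared with $\Gamma_n$. The error estimates refer to $\beta\to\infty$ with $\gamma_m=0$ for $|m|>M$, where $M$ is arbitrary but fixed. In the final formulas one may let $M\to\infty$ if $\sum_m|\gamma_m|$ converges [9].

The interaction is represented by four fluctuating fields $h(\mathbf r,\phi)$, one coupled to charge and three to spin. Here $\phi$ is the direction of the momentum. The quasiclassical Green function $g$, a matrix in Matsubara energies, obeys the Eilenberger equation [10]. For small-angle scattering it reads

$$[\hat\epsilon+ih,g]+(\mathbf v\cdot\nabla+\omega_c\partial_\phi)g=\tau_{\rm tr}^{-1}\partial_\phi(g\,\partial_\phi g),\qquad g^2=1.\tag{7}$$

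Expand around $g={\rm sgn}\,\hat\epsilon$. For $\epsilon>0>\epsilon'=\epsilon-\Omega$, the first-order terms are $g^{(1)}_{\epsilon\epsilon'}=2i{\cal D}h$ and $g^{(1)}_{\epsilon'\epsilon}=2i{\cal D}^Th$, where

$${\cal D}=\left(\Omega+iqv_F\cos\phi+\omega_c\partial_\phi-\tau_{\rm tr}^{-1}\partial_\phi^2\right)^{-1}\tag{8}$$

is the classical propagator used in Refs. [3,6]. The polarization operator is thus $\nu(1-\Omega{\cal D})$. The fields have the correlator $-U_j/\nu$, with

$$U_j=(F_j^{-1}+1-\Omega{\cal D})^{-1}=(1-\Omega\gamma_j{\cal D})^{-1}\gamma_j .$$

The operators $F_j$ and $\gamma_j$ are diagonal in the basis $e^{im\phi}$.

The condition $g^2=1$ fixes the second-order term, $g^{(2)}_{\epsilon\epsilon}=-\frac12\sum_{\epsilon'}g^{(1)}_{\epsilon\epsilon'}g^{(1)}_{\epsilon'\epsilon}$. Its average over the fields and over $\phi$ is

$$-\frac1{\pi\nu}\sum_jN_j\int_\epsilon^\infty d\Omega\int\frac{d^2q}{(2\pi)^2}\,{\rm Tr}\,({\cal D}U_j{\cal D}).$$

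After continuation to real energies, the real part of this expression is $\delta\nu/\nu$. With $\Omega=-i\epsilon$ in Eq. (8) we have $\partial_\epsilon{\cal D}=i{\cal D}^2$, and therefore

$$\frac{d}{d\epsilon}\frac{\delta\nu}{\nu}=-\frac1{\pi\nu}\sum_jN_j\,{\rm Re}\int\frac{d^2q}{(2\pi)^2}\,{\rm Tr}\left[(1+i\epsilon\gamma_j{\cal D})^{-1}\gamma_j\,\partial_\epsilon{\cal D}\right].\tag{9}$$

Both terms of Ref. [3] are contained in Eq. (9). Keeping only $F^\rho_0=\nu V(q)$ gives the exchange term. Setting $\gamma(\theta)=-\frac12\nu V_{\rm scr}(2p_F|\sin\frac\theta2|)$ in all four channels and dropping the inverse operator gives the Hartree term. It is the omission of this operator that fails near a resonance.

To keep it, introduce the dimensionless propagator $P(w)=\omega_c{\cal D}$ and define

$$d_j=\det\left[1+i\lambda\gamma_jP(w)\right],\qquad\Xi(w,\lambda)=-\frac1\lambda\sum_jN_j\int x\,dx\;{\rm Im}\ln d_j .\tag{10}$$

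The upper limit adds only a constant to $\Xi$. The trace in Eq. (9) equals $\partial_w\ln d_j/(i\lambda\omega_c^2)$ at $\lambda=w$. Since $2\pi^2\nu R_c^2\omega_c=4\pi\epsilon_F/\omega_c$, Eq. (9) is equivalent to

$$\frac{\delta\nu}{\nu}=\frac{\omega_c}{4\pi\epsilon_F}\left[\Xi(w,w)-\int^wdw'\,\partial_\lambda\Xi(w',\lambda)\Big|_{\lambda=w'}\right]+{\rm const}.\tag{11}$$

We evaluate the first term and then show that the second is a small correction. The channel index is omitted where possible.

We need the matrix elements $P_{mm'}$ for $|m|,|m'|\le M$. Put $k(\phi)=w-x\cos\phi$, so that $P^{-1}=\partial_\phi-ik-\beta^{-1}\partial^2_\phi$. The homogeneous equation has a fast solution $\sim e^{\beta\phi}$, which only rounds the step of the Green function over an angle $1/\beta$. The slow solution is $e^{\Theta}$, with

$$\Theta'=ik-\frac{k^2}\beta+\left[\frac{ik'}{\beta}-\frac{2ik^3}{\beta^2}+\dots\right].$$

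Returns along the cyclotron orbit are exponentially damped for $x\gg\sqrt\beta$, so it suffices to take $x\lesssim\sqrt\beta$. The bracket is then $O(\beta^{-1/2})$, and its integral over a period is smaller than the damping by a factor $\sim w/\beta$. Dropping it and summing over revolutions, we obtain

$$P_{mm'}=\int_0^{2\pi}\frac{d\phi}{2\pi}\int_{-\infty}^\phi d\phi'\,e^{-im\phi+im'\phi'+\Theta(\phi)-\Theta(\phi')}.\tag{12}$$

Each revolution multiplies the integrand by $\exp[2\pi iw-2\pi(w^2+x^2/2)/\beta]$. This is $\zeta$ of Eq. (2), with $y^2=x^2-w^2$. The sum over revolutions is an exact geometric series, so the approximations that follow do not displace the resonance at $\zeta=1$.

For $x>w$ the phase in Eq. (12) is stationary at $\pm\phi_0$, where $\cos\phi_0=w/x$ and $k'=\pm y$. The vicinity of the diagonal $\phi'=\phi$ gives the zero-field propagator,

$$P^0_{mm'}=\int\frac{d\phi}{2\pi}\,\frac{i\,e^{i(m'-m)\phi}}{k(\phi)+i0}=\frac{e^{-i\phi_0|m-m'|}}{y}.$$

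In addition, each pair of distinct stationary points, $\phi\equiv a\phi_0$ and $\phi'\equiv b\phi_0$ (mod $2\pi$) with $a,b=\pm$, contributes the integrand multiplied by $e^{i\pi(a-b)/4}/y$. The two arcs between successive stationary points thus carry the factors

$$T_{+-}=i\,e^{\Theta(\phi_0)-\Theta(-\phi_0)},\qquad T_{-+}=-i\,e^{\Theta(2\pi-\phi_0)-\Theta(\phi_0)},\qquad T_{+-}T_{-+}=\zeta .$$

Let $T$ be the off-diagonal $2\times2$ matrix with these entries, and let $E_{am}=e^{iam\phi_0}$. Summing over the number of arcs gives

$$P=P^0+\frac1y\,E^\dagger\frac{T}{1-T}E .\tag{13}$$

The corrections to the stationary-phase approximation are of relative order $x^2/y^3$. As a check, at $\beta=\infty$ and $x\gg w^2$, Eq. (13) gives $P_{00}=i(\cos\pi w+\sin2x)/(x\sin\pi w)$. This is the asymptote of the exact collisionless expression $i\pi J_w(x)J_{-w}(x)/\sin\pi w$.

The second term of Eq. (13) has rank two, so the determinant reduces to a $2\times2$ one:

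$$d=\det(1+i\lambda\gamma P^0)\,\frac{\det(1-ST)}{1-\zeta},\qquad S=1-\frac{i\lambda}{y}\,E\,(1+i\lambda\gamma P^0)^{-1}\gamma\,E^\dagger .\tag{14}$$

To identify $S$, consider the equation $u_m=e^{-im\phi_0}-i\lambda(P^0\gamma u)_m$. Applying $(P^0)^{-1}$ gives

$$\tfrac x2(u_{m+1}+u_{m-1})=(w-\lambda\gamma_m)u_m,$$

which is Eq. (3) at $\lambda=w$. This is the known representation of the Landau kinetic equation as a tight-binding chain [11]. The explicit form of $P^0$ shows that $u_m=S_{++}e^{-im\phi_0}$ for $m>M$, and $u_m=e^{-im\phi_0}+S_{-+}e^{im\phi_0}$ for $m<-M$. Hence $S$ is the scattering matrix of the chain. The chain is real and symmetric under $m\to-m$, so $S$ is unitary, with $S_{\pm\pm}=t$ and $S_{\pm\mp}=r$.

The first factor in Eq. (14) describes the clean liquid at zero field and yields a smooth background of order $\epsilon/\epsilon_F$ [12]. The second factor contains the oscillations. It has the Fabry–Pérot form

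$$\frac{\det(1-ST)}{1-\zeta}=\frac{A-r\,(T_{+-}+T_{-+})}{1-\zeta},\qquad A=1-(t^2-r^2)\zeta .\tag{15}$$

The phase $\chi=\arg T_{+-}=2(w\phi_0-y)+\pi/2$ has no stationary point at $y>0$, since $d\chi/dy=-2y^2/x^2$. Its period in $y$ is smaller than $y$ by the same parameter $x^2/y^3$. Under the integral $\int x\,dx=\int y\,dy$ we may therefore average over $\chi$ at fixed $\zeta$.

Because $S$ is unitary and $\|T\|<1$, the series $\ln\det(1-ST)=-\sum_l{\rm tr}(ST)^l/l$ converges. Averaging keeps only the powers of $T_{+-}T_{-+}$, so the result is analytic in $|\zeta|<1$. For small $T$, write

$$A-r(T_{+-}+T_{-+})=Z\left(1-\frac{rT_{+-}}Z\right)\left(1-\frac{rT_{-+}}Z\right),\qquad Z=\frac{A+\sqrt{A^2-4r^2\zeta}}2 .$$

The logarithms of the two brackets average to zero. The averaged logarithm of Eq. (15) is thus $\ln[Z/(1-\zeta)]=W$, and by analyticity this holds throughout $|\zeta|<1$. Substitution into the first term of Eq. (11) gives Eq. (1).

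Before estimating what has been omitted, we locate the important values of $y$ by evaluating Eq. (1) near a resolved resonance. Let $\delta=\epsilon-n\omega_c$ with $|\delta|\ll\omega_c$, and take $n\ll y\ll\sqrt\beta$. Then $\phi_0\approx\pi/2$, and Eq. (14) gives

$$t\approx1-i\gamma(0)\frac ny,\qquad r\approx-i\gamma(\pi)\frac ny,\qquad\text{while}\quad1-\zeta\approx\frac\pi\beta\left(y^2-2i\delta\tau_{\rm tr}\right).$$

A single scattering event is weak here, but it is repeated over many revolutions. Set $y=x_nz$ and $s=\delta/\Gamma_n$, where $x_n=(2n\beta/\pi)^{1/3}$ and $\Gamma_n=x_n^2/2\tau_{\rm tr}$. Equation (15) becomes $1+ic/[z(z^2-is)]$, with $c=\gamma(0)+\gamma(\pi)\cos\chi$. This gives Eq. (4), with

$$\Phi(s,c)=-{\rm Im}\int_0^\infty z\,dz\,\ln\frac{z^3-isz+ic}{z^3-isz}.\tag{16}$$

The integral converges at $z\sim1$, where the corrections are of relative order $n/x_n\sim\alpha_n$. The region $y\sim\sqrt\beta$ adds an offset of relative order $\alpha_n^{1/2}$, which is constant across the peak.

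To evaluate Eq. (16), factor both cubics and use

$$\int_0^\Lambda z\,dz\,\ln(1-z_l/z)=-z_l\Lambda-\tfrac12z_l^2\left(\ln\Lambda+\tfrac12\right)+\tfrac12z_l^2\ln(-z_l)+O(1/\Lambda).$$

Both cubics have $\sum z_l=0$ and $\sum z_l^2=2is$, so only the terms $z_l^2\ln(-z_l)$ survive. The roots $0,\pm\sqrt{is}$ of the denominator give $\frac s2\ln|s|$, and Eq. (5) follows.

The height of the oscillation of $\Xi$ is thus $x_n^2/n\sim\beta^{2/3}w^{-1/3}$, and it comes from $y\sim x_n$. These estimates extend to $w\sim\sqrt\beta$, where $x_n\sim w$. At $y\sim x_n$ the stationary-phase parameter is $x^2/y^3\sim1/x_n\lesssim\beta^{-1/3}$. Two contributions remain to be estimated.

The first is the integral in Eq. (11), in the region where Eq. (13) applies. The part of $\Xi$ linear in $\gamma$ does not depend on $\lambda$ and drops out. The nonlinear part varies with $\lambda$ on the scale $\lambda\sim w$. It is concentrated at $|\delta|\lesssim\Gamma_n$, because by Eq. (5) it falls off as $s^{-2}$. The oscillating part of the integral is therefore of relative order $\Gamma_n/n\omega_c=1/\pi x_n\lesssim\beta^{-1/3}$.

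The second comes from the wave vectors where Eq. (13) does not apply. For $w-x\gg w^{1/3}$ there are no stationary points. The resonant terms of $P_{mm'}$ then carry exponentially small factors $\sim J_{n-m}(x)J_{n-m'}(x)$, and only the background is affected. This leaves the strip $|x-w|\lesssim w^{1/3}$, which for $w\sim1$ includes all $x\lesssim1$. Its measure is $\int x\,dx\sim w^{4/3}$.

In the strip we use an exact bound. Switch on the amplitudes $\gamma_m$ one at a time. Each step multiplies $d$ by $1+i\lambda\gamma_m\tilde P_{mm}$, where $\tilde P=(P^{-1}+i\lambda\gamma)^{-1}$ includes the amplitudes already present. The Hermitian part of $\tilde P^{-1}$ is $-\partial_\phi^2/\beta\ge0$, so ${\rm Re}\,\tilde P_{mm}\ge0$. Each factor therefore stays in one half-plane, and

$$|{\rm Im}\ln d\,|\le\pi(2M+1)\tag{17}$$

for all $x$, $w$, and $\beta$. This is the saturation described above. By contrast, the first-order approximation to ${\rm Im}\ln d$ grows as $\beta/n^2$ at resonance.

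For the second term of Eq. (11) in the strip, note that $\partial_\lambda{\rm Im}\ln d=\sum_m\gamma_m{\rm Re}\,\tilde P_{mm}$, now with all amplitudes switched on. At $\lambda=w$, ${\rm Re}\,\tilde P_{mm}$ is a positive harmonic function in the upper half-plane of $w$, because $\gamma_m\le1$. By the Poisson formula, its integral over a period is at most $2\pi\,{\rm Re}\,\tilde P_{mm}(w+i)$. The resonances are damped at $w+i$, so this quantity stays of order unity as $\beta\to\infty$ [13]. The strip thus contributes at most $\sim w^{1/3}$ per period to Eq. (11). Its relative weight is $(w/\beta)^{2/3}\lesssim\beta^{-1/3}$. This completes the derivation of Eqs. (1)–(5).

The result of Ref. [3] is recovered by expanding in the interaction. To first order, $W=2i\gamma(0)(w/y)\,\zeta/(1-\zeta)$, and Eq. (1) gives

$$\frac{\delta\nu^{(1)}_{\rm osc}}{\nu}=-\frac{\omega_c\sqrt\beta}{4\pi\epsilon_F}\left[\gamma_\rho(0)+3\gamma_\sigma(0)\right]\sum_{l\ge1}\frac{\cos2\pi lw}{\sqrt l}\,e^{-3\pi lw^2/\beta}.\tag{18}$$

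For $1\ll n\ll\sqrt\beta$, the sum near a resonance equals $\sqrt\beta\,{\rm Re}\,(3n^2-2i\delta\tau_{\rm tr})^{-1/2}$. This is the RAG line shape [14]. At the center of a peak the expansion requires $|\gamma|\ll n^2/\beta$. For $\gamma\sim1$ it describes only the far wings, where $\Phi\approx-\pi c/\sqrt{8|s|}$.

The center of the line looks quite different. For $c\ne0$ the roots $z_l$ are analytic at $s=0$, and Eq. (5) gives

$$\Phi(s,c)=-\frac\pi2\,|c|^{2/3}\,{\rm sgn}\,c+\frac s2\ln|s|+O(s).$$

The singular term is the same in all four channels, unless $\gamma_j(0)$ and $\gamma_j(\pi)$ both vanish in one of them. With logarithmic accuracy,

$$\frac{d}{d\epsilon}\frac{\delta\nu}{\nu}=-\frac{\beta}{\pi n\epsilon_F}\,\ln\frac{\Gamma_n}{\max(|\delta|,\;n^2/\tau_{\rm tr})},\qquad|\delta|\ll\Gamma_n .\tag{19}$$

The lower cutoff comes from the term $3w^2$ in $\zeta$. The energy $n\omega_c$ is therefore not the maximum of the DOS but the point of its steepest descent. It appears as a narrow dip in $d^2I/dV^2$, and the coefficient of the logarithm does not depend on the scattering amplitudes.

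For $w^2\gg\beta$ we have $|\zeta|\ll1$, and Eq. (2) reduces to $W=(1-t^2)\zeta$. The integral is dominated by $y\sim\sqrt\beta\ll w$, that is, by the band edge $\phi_0\to0$ of the chain (3). Let $u^\pm_m$ be the solutions equal to $e^{\mp im\phi_0}$ at $m\to\pm\infty$. Their Wronskian is

$$u^+_mu^-_{m+1}-u^+_{m+1}u^-_m=\frac{2i\sin\phi_0}{t}.$$

It has a nonzero limit at $\phi_0=0$, unless the channel is non-interacting or has a collective mode exactly at the edge of the electron–hole continuum. Apart from these cases, $t=O(\phi_0)$ and $W\to\zeta$. Using $\sum_jN_j=4$ and $\int_0^\infty y\,dy\,e^{-\pi y^2/\beta}=\beta/2\pi$, we arrive at Eq. (6).

For a dense Coulomb gas the amplitudes $t_j$ and $r_j$ can be found explicitly. We take the gas parameter $r_s\to0$ after $\beta\to\infty$. The Landau function is $F^\sigma(\theta)=-\frac12\nu V_{\rm scr}(2p_F|\sin\frac\theta2|)$. Its harmonics are small, extend over $|m|\lesssim1/r_s$, and sum to $-1/2$.

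Such a weak, slowly varying potential in Eq. (3) does not reflect. It changes the local wave number by $\gamma_m\cot\phi_0$, so it multiplies the transmitted wave by $\exp(-i\cot\phi_0\sum_m\gamma_m)=e^{iw/2y}$.

The singlet chain has, in addition, the point defect $\gamma_0=1$. For this defect alone, $t=1+r$ and $u_1+u_{-1}=0$, whence $t=y/(y+iw)$. The wave reflected from it crosses half of the smooth potential twice, so it acquires the same phase as the transmitted wave. Thus

$$t_\sigma=e^{iw/2y},\qquad r_\sigma=0,\qquad t_\rho=\frac{y\,e^{iw/2y}}{y+iw},\qquad r_\rho=-\frac{iw\,e^{iw/2y}}{y+iw}.\tag{20}$$

Equations (1), (2), and (20) give the whole oscillation pattern with no free parameter. In Eq. (4) they correspond to $c=-\frac12$ for the triplet and $c=\frac12+\cos\chi$ for the singlet. At $s=0$ the triplet contributes $\frac\pi2\cdot3\cdot2^{-2/3}$ to the sum. By Hölder's inequality, the singlet contribution is at most $\frac\pi2(3/4)^{1/3}$ in magnitude. The correction at resonance is therefore positive, as RAG found, but the two channels contribute at the same order in $\beta$.

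For the values used in Ref. [3], $\tau_{\rm tr}=300$ ps and $\beta=40$ (about 0.05 T in GaAs), Eq. (5) gives $\Gamma_1\approx4.3\,\hbar/\tau_{\rm tr}\approx10\ \mu$eV, or about 0.1 K. Here $\beta^{-1/3}\approx0.3$, so the asymptotic formulas are only semiquantitative, and a detailed fit should start from Eq. (9). The clearest test is the width of the peaks. It should scale as $(nB)^{2/3}$, whereas the first-order width scales as $n^2$ and is independent of the field.

In summary, we have found the cyclotron oscillations of the tunneling DOS in a non-quantizing field for arbitrary Landau parameters. Repeated scattering of the electron–hole pair changes the height, width, and shape of every resolved peak. At high bias it makes the oscillation independent of the interaction.
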